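# Irrational Toric Varieties and Fiber Polytopes

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A finite configuration $\mathcal A$ of real vectors defines an irrational toric variety in a simplex. Pir and Sottile proved that the Hausdorff limits of its translates form a space homeomorphic to the secondary polytope of $\mathcal A$. Pir predicted that fiber polytopes play the same role for toric subvarieties of an irrational toric variety.

We prove this prediction in a metric form that is new even for secondary polytopes. With the Hausdorff distance, the space of limits is bi-Lipschitz equivalent to the fiber polytope. It is bi-Lipschitz equivalent to a unit ball with a constant that depends only on the number of vectors. Taking barycenters gives a canonical homeomorphism onto the fiber polytope, and for every secondary polytope we find the optimal Hölder exponent of its inverse. For an arbitrary complete fan, we identify the space of limits with the irrational toric variety of the quotient fan.

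## 1. INTRODUCTION

Degenerations of toric varieties are governed by polytopes. Kapranov, Sturmfels, and Zelevinsky [KSZ] showed that the limits of generic orbit closures of a subtorus in a projective toric variety form a toric variety, the Chow quotient. Its polytope is the fiber polytope of Billera and Sturmfels [BS], which is a secondary polytope when the ambient variety is projective space.

In statistics and geometric modeling, one keeps only the nonnegative part $Z_{\mathcal A}$ of a toric variety and allows real exponents $\mathcal A$. Limits are then taken in the Hausdorff distance. The limits of translates of $Z_{\mathcal A}$ were classified in [GSZ] for integer exponents and in [PSV] for real exponents. Pir [P, Ch. 7] and Pir and Sottile [PS] proved that the space $\Delta_{\mathcal A}$ of these limits is the irrational toric variety of the secondary fan, and so is homeomorphic to the secondary polytope. Hausdorff and Chow quotients of Grassmannians are compared in [BHKL].

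The homeomorphism in [P, PS] is obtained from convergent subsequences, and it gives no control of the Hausdorff distance. It also requires the ambient variety to be a simplex. The extension to fiber polytopes is proposed in [P, §8.2].

We treat both questions. Let $\mathcal B$ be a configuration of $n$ real vectors, let $\mathcal A$ be a projection of $\mathcal B$, and let $\Delta_{\mathcal B,\mathcal A}$ be the space of Hausdorff limits of translates of $Z_{\mathcal A}$ inside $Z_{\mathcal B}$. We prove the following.

1. The space $\Delta_{\mathcal B,\mathcal A}$ is bi-Lipschitz equivalent to the fiber polytope of $\operatorname{conv}\mathcal B\to\operatorname{conv}\mathcal A$. It is bi-Lipschitz equivalent to a unit ball with a constant depending only on $n$ (Theorem 4.2).
2. The barycenter map is a homeomorphism from $\Delta_{\mathcal B,\mathcal A}$ onto the fiber polytope. Its inverse is Hölder, with an exponent read off from the circuits of $\mathcal A$. This exponent is optimal for every secondary polytope (Theorem 4.3).
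3. For any complete fan $\Sigma$ and any subspace $L$, the space of Hausdorff limits of generic $L$-orbit closures in $X_\Sigma$ is equivariantly homeomorphic to $X_{\Sigma/L}$ (Theorem 5.2).

We view each limit as a section of the projection from the simplex, following Birch [B] and the entropic regularization of linear programs [STVR]. Replacing the projection by another with the same sign data is an idea from [CGS, MR]. Lipschitz bounds that do not depend on the weights are familiar from weighted least squares [S]. The closure of a single orbit in Section 5 is a case of the closure of a polyhedron described in [OR]. The main new step is to bound the Hausdorff distance, uniformly in the exponents, by a sum over certain *tight* circuits.

Section 2 develops the combinatorics of circuits that we need. In Section 3 we construct the sections and estimate their speed. We prove the results on fiber polytopes in Section 4 and treat complete fans in Section 5. Section 6 contains a summary and some open questions.

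## 2. SOME COMBINATORICS OF CIRCUITS

We write $\|x\|$ for the $\ell^1$-norm and $\triangle$ for the standard simplex in $\mathbb R^n$. Inequalities, exponentials, logarithms, and quotients of vectors are taken coordinatewise. We abbreviate $\{i\mid \xi_i\le r\}$ to $\{\xi\le r\}$, and $C(n)$ denotes a constant depending only on $n$.

### 2.1 Circuits

A *configuration* is a list $\mathcal A=(a_1,\dots,a_n)$ of vectors, with repetitions allowed, on an affine hyperplane missing the origin. We assume that they span their ambient space $\mathbb R^{d+1}$, and we regard $\mathcal A$ as a matrix. Put $Q=\operatorname{conv}\mathcal A$ and $K=\ker\mathcal A$. The row space $W=K^\perp$ contains $(1,\dots,1)$.

**Definition 2.1.** A *circuit* is a nonzero $u\in K$ whose support $\underline u$ is minimal, scaled so that its positive and negative parts satisfy $\|u^+\|=\|u^-\|=1$. The set $\mathcal C$ of circuits has at most $2^{n+1}$ elements. A vector $y$ *conforms* to $z$ if $y_iz_i>0$ whenever $y_i\ne0$.

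We use two classical facts [R].

**Proposition 2.2.**

1. *Every $y\in K$ is a sum $\sum t_uu$, with $t_u>0$, of circuits conforming to $y$. In particular, $\sum t_u=\|y\|/2$ and $t_u|u_i|\le|y_i|$.*
2. *Let $l\le h$, where $l_i=-\infty$ and $h_i=\infty$ are allowed. There is a $\xi\in\lambda+W$ with $l\le\xi\le h$ if and only if $u\cdot\lambda\le u^+\cdot h-u^-\cdot l$ for every circuit $u$. Here $0\cdot\infty=0$.*

We call the sum in (1) a *conformal decomposition*.

### 2.2 Fiber Polytopes

A *pair* $(\mathcal B,\mathcal A)$ consists of two configurations with $\mathcal A=\pi\mathcal B$ for a linear map $\pi$. Let $P=\operatorname{conv}\mathcal B$ and let $U\supset W$ be the row space of $\mathcal B$. We exclude the trivial case $U=W$. For $q\in Q$, put $F_q=\{x\in\triangle\mid\mathcal Ax=q\}$. Let $dq$ be Lebesgue measure on $Q$, scaled to have mass one. The *fiber polytope* of $P\to Q$ is
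$$\mathcal P=\Bigl\{\mathcal B\int_Qs(q)\,dq\ \Big|\ s\text{ is measurable and }s(q)\in F_q\Bigr\}.$$
By [BS], it is a polytope of dimension $\dim P-\dim Q=\dim U/W$. When $\mathcal B$ is the standard basis of $\mathbb R^n$, it is a dilate of the secondary polytope of $\mathcal A$.

The linear functions on the span of $\mathcal B$ are given by $\langle v,\mathcal Bx\rangle=v\cdot x$ for $v\in U$. Such a function is constant on $\mathcal P$ exactly when $v\in W$. Putting $g_v(q)=\min\{v\cdot x\mid x\in F_q\}$, we have
$$\min_{z\in\mathcal P}\langle v,z\rangle=\int_Qg_v\,dq.\tag{2.1}$$
A probability measure $\mu$ on $Q$ is *exact* if $\int g_v\,d\mu=\int g_v\,dq$ for all $v$.

**Lemma 2.3.** *Given finitely many points of $Q$, there is a finitely supported exact measure with positive mass at each of them.*

*Proof.* Each $g_v$ is affine on the simplices of one of the finitely many triangulations of $Q$ with vertices in $\mathcal A$. Choose a triangulation that refines all of these and has the given points among its vertices. Divide the volume of each of its $d$-simplices equally among the vertices of that simplex. $\square$

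**Definition 2.4.** Two pairs $(\mathcal B,\mathcal A)$ and $(\mathcal B',\mathcal A')$ of $n$ vectors have the same *type* if there is a bijection $u\mapsto u'$ from the circuits of $\mathcal A$ to those of $\mathcal A'$ such that $\operatorname{sign}u=\operatorname{sign}u'$ and
$$\{(\operatorname{sign}u\cdot v)_{u\in\mathcal C}\mid v\in U\}=\{(\operatorname{sign}u'\cdot v')_{u\in\mathcal C}\mid v'\in U'\}.\tag{2.2}$$

For each $n$ there are finitely many types. The type determines the matroid of $\mathcal A$, and hence $d$. It also determines $\dim U/W$, which is the rank of the hyperplane arrangement with sign vectors (2.2).

### 2.3 Levels

For $\lambda\in\mathbb R^n$, the polyhedron $\Pi_\lambda=(\lambda+W)\cap\mathbb R^n_\ge$ is nonempty and contains no line.

**Definition 2.5.** The *level* of a set $S$ of indices is
$$r_\lambda(S)=\min_{\xi\in\Pi_\lambda}\max_{i\in S}\xi_i.$$
The level of a circuit is $r_\lambda(u)=r_\lambda(\underline u)$, and $u$ is *tight* at $\lambda$ if $r_\lambda(u)=u\cdot\lambda$. For $v\in\mathbb R^n$, put
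$$H_\lambda(v)=\max_{u\in\mathcal C}e^{-r_\lambda(u)}|u\cdot v|.$$

By Proposition 2.2(2),
$$r_\lambda(S)=\max\bigl(\{0\}\cup\{u\cdot\lambda\mid u\in\mathcal C,\ \operatorname{supp}u^+\subset S\}\bigr).\tag{2.3}$$
Thus levels are convex in $\lambda$ and 2-Lipschitz for the maximum norm, and $r_\lambda(u)\ge|u\cdot\lambda|$. For $\xi\in\Pi_\lambda$ we have $u\cdot\xi=u\cdot\lambda$. Hence
$$\begin{gathered}\text{if }u\cdot\lambda=r\text{ and }\xi\le r\text{ on }\operatorname{supp}u^+,\\ \text{then }\xi=r\text{ on }\operatorname{supp}u^+\text{ and }\xi=0\text{ on }\operatorname{supp}u^-.\end{gathered}\tag{2.4}$$

We will see that $H_\lambda(v)$ bounds the speed of a translation. We first show that only tight circuits matter.

**Lemma 2.6.** *We have $H_\lambda(v)\le C(n)\max\{e^{-u\cdot\lambda}|u\cdot v|\mid u\text{ is tight at }\lambda\}$.*

*Proof.* Levels are continuous and tightness is a closed condition. So we may assume that the numbers $u\cdot\lambda$, for $u\in\mathcal C$, are distinct and nonzero.

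Let $c$ be a circuit, of level $r>0$. By (2.3), there is a circuit $u$ with $\operatorname{supp}u^+\subset\underline c$ and $u\cdot\lambda=r$. By (2.4), a point of $\Pi_\lambda$ realizing the level of $c$ vanishes on $\operatorname{supp}u^-$. Hence $\underline c\cup\underline u$ has level $r$, and $u$ is tight.

Choose $j$ with $u_j\ge1/n$. The vector $y=c-(c_j/u_j)u$ has $\|y\|\le2(n+1)$ and is supported in $S=(\underline c\cup\underline u)\setminus\{j\}$. Since $u$ is the only circuit with $u\cdot\lambda=r$, (2.3) gives $r_\lambda(S)<r$. Let $h$ be the maximum in the statement. A conformal decomposition of $y$ gives
$$e^{-r}|c\cdot v|\le nh+(n+1)\max_{r_\lambda(k)<r}e^{-r_\lambda(k)}|k\cdot v|,$$
where an empty maximum is zero. There are at most $|\mathcal C|$ levels of circuits, so induction on the level gives $H_\lambda(v)\le(n+1)^{|\mathcal C|}h$. $\square$

For $\xi\ge0$, define
$$m_u(\xi)=\min_{i\in\underline u}\frac{e^{-\xi_i}}{|u_i|}\qquad\text{and}\qquad G_\xi(v)=\max_{u\in\mathcal C}m_u(\xi)\,|u\cdot v|.$$
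Note that $m_u(\xi)\le n$. The entries $u_i$ may be arbitrarily small as $\mathcal A$ varies. The next lemma removes this dependence.

**Lemma 2.7.** *For $\xi\ge0$ we have $G_\xi(v)\le C(n)H_\xi(v)$.*

*Proof.* We use downward induction on the size of the zero set $T$ of $\xi$. If $\xi=0$, then all levels vanish and $G_\xi\le nH_\xi$.

In general, write $x=e^{-\xi}$, $m_u=m_u(\xi)$, and $\Lambda=4|\mathcal C|$. Choose a circuit $u$ maximizing $\Lambda^{-|\underline u\setminus T|}m_u|u\cdot v|$. Then $G_\xi(v)\le\Lambda^nm_u|u\cdot v|$. Put $S=T\cup\underline u$, and let $\tau$ be the minimum of $1$ and the numbers $m_k$ for circuits $k$ supported in $S$. We claim that some circuit $c$ supported in $S$ satisfies
$$m_u|u\cdot v|\le2n\,\tau|c\cdot v|.\tag{2.5}$$

If $\tau=1$, take $c=u$. Otherwise take $c$ with $m_c=\tau$, and $j$ with $x_j=\tau|c_j|<1$. Then $j\in\underline u\setminus T$, and $t=m_uu_j/c_j$ satisfies $|t|\le\tau$. The vector $y=m_uu-tc$ is supported in $S\setminus\{j\}$ and has $|y_i|\le2x_i$ for all $i$. So each term $t_kk$ of a conformal decomposition of $y$ has $t_k\le2m_k$ and $|\underline k\setminus T|<|\underline u\setminus T|$. By the choice of $u$,
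$$|y\cdot v|\le2|\mathcal C|\Lambda^{-1}m_u|u\cdot v|=\tfrac12m_u|u\cdot v|.$$
This proves (2.5). It remains to bound $\tau|c\cdot v|$ by $C(n)H_\xi(v)$.

Let $h_i=\log n$ for $i\in T$ and $h_i=\log(n/\tau)$ for $i\in S\setminus T$. A circuit $k$ supported in $S$ has $x_i\ge\tau|k_i|$ for all $i$. The probability vector $k^+$ has entropy at most $\log n$, so
$$k\cdot\xi\le\sum_{i\notin T,\ k_i>0}k_i\log\frac1{\tau k_i}\le\sum_{i\in S}k_i^+h_i.$$
By Proposition 2.2(2), there is a $\zeta\in\xi+W$ with $0\le\zeta_i\le h_i$ for $i\in S$. If $\zeta\ge0$, then $r_\xi(c)\le\log(n/\tau)$, and $\tau|c\cdot v|\le nH_\xi(v)$.

Otherwise, let $\eta$ be the last nonnegative point on the segment from $\xi$ to $\zeta$. It has a zero coordinate outside $S$. For $i\in\underline c$, both $\xi_i$ and $\zeta_i$ are at most $\log(n/(\tau|c_i|))$, and hence so is $\eta_i$. The coordinates of $\eta$ indexed by $T$ lie in $[0,\log n]$. Replace them by zero to obtain $\xi^*$. Then $\xi^*$ has more zeros than $\xi$, and
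$$m_c(\xi^*)\ge\tau/n,\qquad H_{\xi^*}\le n^2H_\eta=n^2H_\xi.$$
The induction hypothesis for $\xi^*$ completes the proof. $\square$

The last lemma is needed only for the barycenter map. Define
$$\alpha=\alpha(\mathcal A)=\min_{u\in\mathcal C}\max_iu_i.\tag{2.6}$$
A circuit has at most $d+1$ positive entries, so $1/(d+1)\le\alpha\le1$.

**Lemma 2.8.** *Every circuit $c$ is a linear combination of circuits $k$, each of which is supported in $\{\zeta\le r_\lambda(c)/\alpha\}$ for some vertex $\zeta$ of $\Pi_\lambda$.*

*Proof.* Fix $w$ with $c\cdot w\ne0$. Call a set *bent* if it contains the support of a circuit, or equivalently of an element of $K$, that is not orthogonal to $w$. Let $r\le r_\lambda(c)$ be the least level of a bent set. By duality, it suffices to find a vertex $\zeta$ with $\{\zeta\le r/\alpha\}$ bent. If $r=0$, then a nonempty face of $\Pi_\lambda$ vanishes on a bent set, and any vertex of that face will do. So let $r>0$. No set $\{\xi<r\}$ with $\xi\in\Pi_\lambda$ is bent.

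Suppose that $T$ is not bent, $J$ is minimal with $T\cup J$ bent, and $j\in J$. We claim that
$$\text{some }\eta\in W\text{ is }0\text{ on }T\text{ and }-1\text{ on }J\setminus\{j\}.\tag{2.7}$$
If not, some $y\in K$ supported in $T\cup J\setminus\{j\}$ has $y_i\ne0$ for an $i\in J$. By minimality, $y\cdot w=0$. Let $k$ be a circuit supported in $T\cup J$ with $k\cdot w\ne0$. Then $k-(k_i/y_i)y$ shows that $T\cup J\setminus\{i\}$ is bent, a contradiction.

Now take $\xi\in\Pi_\lambda$ with $\{\xi\le r\}$ bent. Let $T$ be its zero set, and let $J\subset\{0<\xi\le r\}$ be minimal with $T\cup J$ bent. This union has level $r$. By (2.3) and (2.4), there is a circuit $u$ with $u\cdot\lambda=r$, $\operatorname{supp}u^+\subset J$, and $\operatorname{supp}u^-\subset T$. Choose $j$ with $u_j\ge\alpha$. Every $\zeta\in\Pi_\lambda$ that vanishes on $T$ has $u^+\cdot\zeta=r$, and so $\zeta_j\le r/\alpha$.

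Consider those $\zeta\in\Pi_\lambda$ that vanish on $T$ and have $\{j\}\cup\{\zeta<r\}$ bent. One such point is $\xi+\varepsilon\eta$, for $\eta$ as in (2.7) and small $\varepsilon>0$. Choose one with maximal zero set $T_1$. Let $J_1\subset\{j\}\cup\{\zeta<r\}$ be minimal with $T_1\cup J_1$ bent. Then $j\in J_1$.

Suppose that $\zeta$ is not a vertex. Then some $\eta_1\in W$ vanishes on $T_1$, is nonpositive on $J_1\setminus\{j\}$, and has a negative coordinate. Indeed, use (2.7) if $J_1\ne\{j\}$, and otherwise take any nonzero element of $W$ vanishing on $T_1$, with a suitable sign. Moving $\zeta$ along $\eta_1$ until another coordinate vanishes contradicts the maximality of $T_1$. Hence $\zeta$ is a vertex, and $\{\zeta\le r/\alpha\}$ is bent. $\square$

## 3. IRRATIONAL TORIC VARIETIES AS SECTIONS

### 3.1 Translates and Their Limits

Fix a pair $(\mathcal B,\mathcal A)$. Let $X_\lambda$ be the closure in $\mathbb R^n_\ge$ of $\{e^{-\xi}\mid\xi\in\lambda+W\}$. It is a union of rays, and $Z_\lambda=X_\lambda\cap\triangle$ is the translate by $e^{-\lambda}$ of the projective irrational toric variety $Z_{\mathcal A}=Z_0$. Points of $X_\lambda$ satisfy
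$$x^{u^+}=e^{-u\cdot\lambda}x^{u^-}\qquad\text{for }u\in\mathcal C.\tag{3.1}$$
The $Z_\lambda$ with $\lambda\in U$ are the translates of $Z_{\mathcal A}\subset Z_{\mathcal B}$ by the torus of $Z_{\mathcal B}$. They depend continuously on $\lambda$, and $Z_\lambda$ determines $\lambda$ modulo $W$.

**Definition 3.1.** Let $\Delta=\Delta_{\mathcal B,\mathcal A}$ be the closure of $\{Z_\lambda\mid\lambda\in U\}$ in the compact space of closed subsets of $\triangle$, with the Hausdorff distance $d_H$. For $Z\in\Delta$, put $\widehat Z=\mathbb R_\ge\cdot Z$.

When $\mathcal B$ is the standard basis, $\Delta$ is the space $\Delta_{\mathcal A}$ of [P, PS].

**Lemma 3.2.** *If $x\in X_\lambda$, $y\in X_{\lambda+v}$, and a circuit $u$ conforms to $x-y$, then $u\cdot v>0$.*

*Proof.* We have $x^{u^+}>y^{u^+}$ and $y^{u^-}>x^{u^-}$. By (3.1), $e^{-u\cdot\lambda}x^{u^-}>e^{-u\cdot(\lambda+v)}x^{u^-}$. $\square$

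### 3.2 Sections

We now fix a *model*, which is a pair $(\mathcal B',\mathcal A')$ of the same type as $(\mathcal B,\mathcal A)$. It may be the pair itself. Primes denote objects attached to the model. **In Sections 3 and 4, the constants implied by $\lesssim$ and $\gtrsim$ depend only on the model.**

For each sign vector in (2.2), fix an element of $U'$ that realizes it, scaled so that its nonzero products with circuits have absolute value at least one. For $v\in U$, let $v'$ be the element chosen for the sign vector of $v$. Then $v'$ lies in a finite set depending only on the model, $(tv)'=v'$ for $t>0$, and
$$u\cdot v>0\quad\Longrightarrow\quad u'\cdot v'\ge1.\tag{3.2}$$
Let $\kappa$ be the least absolute value of a nonzero entry of a circuit of $\mathcal A'$.

**Definition 3.3.** A *gauge* is a map $\phi(x)=(\phi_1(x_1),\dots,\phi_n(x_n))$ on $\mathbb R^n_\ge$ in which each $\phi_i$ is nondecreasing and 1-Lipschitz, with $\phi_i(0)=0$ and $\phi_i(t)\ge\kappa(t-1)$.

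The identity is a gauge. Each circuit $u$ also gives a gauge $\phi^u$, with
$$\phi^u_i(t)=|u'_i|\,t\quad\text{for }i\in\underline u,\qquad\phi^u_i(t)=\max(t-1,0)\quad\text{for }i\notin\underline u.$$
On the unit cube, $\phi^u$ ignores the coordinates outside the circuit.

**Proposition 3.4.** *Let $Z\in\Delta$, $q\in Q'$, and let $\phi$ be a gauge. Then $\phi(\widehat Z)\cap F'_q$ is a single point $s^\phi_Z(q)$. For $Y\in\Delta$ and $q_1\in Q'$,*
$$\|s^\phi_Z(q)-s^\phi_Y(q_1)\|\lesssim d_H(Z,Y)+\|q-q_1\|.\tag{3.3}$$
*Write $s^\phi_\lambda$ when $Z=Z_\lambda$. For $\lambda,v\in U$,*
$$\|s^\phi_\lambda(q)-s^\phi_{\lambda+v}(q)\|\le2\,v'\cdot\bigl(s^\phi_\lambda(q)-s^\phi_{\lambda+v}(q)\bigr).\tag{3.4}$$

*Proof.* Let $x,y\in X_\lambda$. The vector $z=\phi(x)-\phi(y)$ conforms to $x-y$. By Lemma 3.2 with $v=0$, no circuit of $\mathcal A'$ conforms to $z$. So the closed cone of vectors conforming to $z$ meets $K'$ only at the origin. There are finitely many such cones, and therefore
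$$\|\phi(x)-\phi(y)\|\lesssim\|\mathcal A'\phi(x)-\mathcal A'\phi(y)\|.\tag{3.5}$$
Taking limits, (3.5) holds for $x,y\in\widehat Z$. This proves uniqueness. Note also that $\mathcal A'\phi(x)\in Q'$ forces $\|\phi(x)\|=1$, and so $\|x\|\le n+1/\kappa$.

For existence, suppose first that $Z=Z_\lambda$ and that each $\phi_i$ is strictly increasing. The map $f=\mathcal A'\phi\colon X_\lambda\to\operatorname{cone}\mathcal A'$ is continuous, injective, and proper, so its image is closed. The positive part of $X_\lambda$ is a manifold of dimension $d+1$, and its image is open by invariance of domain.

Every other point $x\in X_\lambda$ maps to the boundary of the cone. Otherwise $f(x)=\mathcal A'z$ for a positive vector $z$, and $z-\phi(x)\in K'$ is positive on the zero set of $x$. Some conforming circuit $u'$ then has a positive entry and no negative entry in that zero set. This gives $x^{u^+}=0\ne x^{u^-}$, contradicting (3.1). Hence the image of $f$ meets the interior of the cone in a nonempty set that is both open and closed there, and $f$ is onto.

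The general case follows by approximating $\phi$ by $(1-\varepsilon)\phi+\varepsilon\,\mathrm{id}$ and $Z$ by translates, using the bound on $\|x\|$.

For (3.3), write $s^\phi_Z(q)=\phi(x)$ with $x\in\widehat Z$. Choose $y\in\widehat Y$ with $\|x-y\|\le\|x\|\,d_H(Z,Y)$, and apply (3.5) to $\phi(y)$ and $s^\phi_Y(q_1)$.

The difference in (3.4) lies in $K'$. By Lemma 3.2 and (3.2), each circuit $u'$ conforming to it has $u'\cdot v'\ge1$. A conformal decomposition gives (3.4). $\square$

We omit $\phi$ when it is the identity. The section $s_Z$ has image $Z$, so
$$d_H(Z,Y)\le\max_{q\in Q'}\|s_Z(q)-s_Y(q)\|.\tag{3.6}$$

### 3.3 The Speed of a Translation

**Lemma 3.5.** *Let $q$ lie in the relative interior of $Q'$. Then $x=s_\lambda(q)$ is positive and smooth in $\lambda\in U$. Put $\xi=-\log x$. For $v\in U$ and every circuit $u$, the derivative in the direction $v$ satisfies*
$$|u\cdot v|\min_{i\in\underline u}x_i\le\|\partial_vs_\lambda(q)\|\lesssim G_\xi(v)\lesssim H_\lambda(v).$$

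*Proof.* Positivity was shown in the previous proof. The point $x$ solves $\mathcal A'x=q$ and $\log x+\lambda\in W$, which is a system of $n$ equations. Its linearization in $x$ is $y\in K'$ and $y/x\in W$. This forces $y=0$, since a circuit $u'$ conforming to $y$ would have $u\cdot(y/x)>0$. The implicit function theorem gives smoothness.

Now $y=-\partial_vs_\lambda(q)$ satisfies $y\in K'$ and $y/x\in v+W$. Hence $u\cdot v=\sum u_iy_i/x_i$ for every circuit $u$, which gives the first inequality.

Suppose that $y\ne0$, and let $tk'$ be the term of a conformal decomposition of $y$ with the largest coefficient. Then $|y_i|\ge t\kappa\gtrsim\|y\|$ for $i\in\underline k$, and so
$$k\cdot v=\sum_i\frac{|k_i||y_i|}{x_i}\gtrsim\frac{\|y\|}{m_k(\xi)}.$$
This is the second inequality. The third is Lemma 2.7, as $\xi\in\Pi_\lambda$. $\square$

Fix $\lambda,v\in U$ and put $\lambda_t=\lambda+tv$. The function $r_{\lambda_t}(u)-u\cdot\lambda_t$ is convex and nonnegative. So the set of $t\in[0,1]$ at which $u$ is tight is empty or a closed interval $I_u=[t_0,t_1]$. Put $\ell_u=0$ in the first case, and otherwise put
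$$\ell_u=\int_{I_u}e^{-u\cdot\lambda_t}|u\cdot v|\,dt=|\tau_0-\tau_1|,\qquad\text{where }\tau_i=e^{-u\cdot\lambda_{t_i}}\le1.\tag{3.7}$$

**Corollary 3.6.** *We have $d_H(Z_\lambda,Z_{\lambda+v})\lesssim\sum_{u\in\mathcal C}\ell_u$.*

*Proof.* By (3.6), Lemma 3.5, and continuity in $q$, the distance is $\lesssim\int_0^1H_{\lambda_t}(v)\,dt$. Apply Lemma 2.6. $\square$

## 4. HAUSDORFF LIMITS AND THE FIBER POLYTOPE

### 4.1 Averaging Maps

The *Radon point* of a circuit is $q_u=\mathcal A'(u')^+=\mathcal A'(u')^-\in Q'$. Put $z_u(Z)=s^{\phi^u}_Z(q_u)$. Choose $\varepsilon\ge0$ and a nonnegative measure $\nu$ on $Q'$, depending only on the model, such that $\nu+\varepsilon\sum_u\delta_{q_u}$ is exact. These define the *averaging map*
$$\Psi(Z)=\mathcal B'\Bigl(\int_{Q'}s_Z\,d\nu+\varepsilon\sum_{u\in\mathcal C}z_u(Z)\Bigr).\tag{4.1}$$
It takes values in the fiber polytope $\mathcal P'$, by (2.1) and exactness. By (3.3), $\|\Psi(Z)-\Psi(Y)\|\lesssim d_H(Z,Y)$.

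**Lemma 4.1.** *An injective averaging map is a homeomorphism from $\Delta$ onto $\mathcal P'$.*

*Proof.* The translates in $\Delta$ are parametrized bijectively by $U\cap K\simeq U/W$, which has the dimension of $\mathcal P'$. By invariance of domain, their image is an open subset of the relative interior of $\mathcal P'$.

Any other $Z\in\Delta$ is a limit of translates $Z_{\lambda_k}$ with $\lambda_k\in U\cap K$, $\|\lambda_k\|\to\infty$, and $\lambda_k/\|\lambda_k\|\to v$. If $u\cdot v>0$, then $x^{u^+}=0$ on $\widehat Z$ by (3.1). Hence the support of $s=s^\phi_Z(q)$ contains no set $\operatorname{supp}(u')^+$ with $u'\cdot v'>0$.

For $x\in F'_q$, every circuit conforming to $s-x$ has its positive part supported in $\operatorname{supp}s$. So $v'\cdot(s-x)\le0$, and $s$ minimizes $v'$ on $F'_q$. By (2.1) and exactness, $\Psi(Z)$ minimizes $v'$ on $\mathcal P'$. Since $v\notin W$, we have $v'\notin W'$, and $\Psi(Z)$ lies on the boundary of $\mathcal P'$.

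The compact set $\Psi(\Delta)$ therefore meets the relative interior of $\mathcal P'$ in a nonempty set that is both open and closed there. Hence $\Psi(\Delta)=\mathcal P'$. $\square$

### 4.2 A Bi-Lipschitz Homeomorphism

We now prove the main theorem. A map is *$C$-bi-Lipschitz* if it changes every distance by a factor between $1/C$ and $C$.

**Theorem 4.2.** *Let $(\mathcal B,\mathcal A)$ be any pair of configurations of $n$ real vectors, and give $\Delta_{\mathcal B,\mathcal A}$ the Hausdorff distance.*

1. *The space $\Delta_{\mathcal B,\mathcal A}$ is bi-Lipschitz homeomorphic to the fiber polytope of $P\to Q$. In particular, $\Delta_{\mathcal A}$ is bi-Lipschitz homeomorphic to the secondary polytope of $\mathcal A$.*
2. *There is a $C(n)$-bi-Lipschitz homeomorphism from $\Delta_{\mathcal B,\mathcal A}$ onto the closed Euclidean unit ball of dimension $\dim P-\dim Q$.*

*Proof.* By Lemma 2.3, there is an averaging map $\Psi$ with $\varepsilon>0$. We show that
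$$d_H(Z,Y)\lesssim\|\Psi(Z)-\Psi(Y)\|.\tag{4.2}$$
By continuity, we may take $Z=Z_\lambda$ and $Y=Z_{\lambda+v}$. Write $z_u(t)=z_u(Z_{\lambda_t})$.

Suppose that $u$ is tight at $\lambda_t$. Put $\tau=e^{-u\cdot\lambda_t}$ and $\theta=\tau/(1+\tau)$, and let $\xi\in\Pi_{\lambda_t}$ realize the level of $u$. By (2.4), the point $x=(1-\theta)e^{-\xi}$ of $X_{\lambda_t}$ equals $\theta$ on $\operatorname{supp}u^+$, equals $1-\theta$ on $\operatorname{supp}u^-$, and is at most $1$ elsewhere. So $\phi^u(x)=\theta(u')^++(1-\theta)(u')^-$, which lies in $F'_{q_u}$. By uniqueness,
$$z_u(t)=(u')^-+\frac{\tau}{1+\tau}\,u'\qquad\text{for }t\in I_u.$$
In the notation of (3.7), this gives
$$\|z_u(t_0)-z_u(t_1)\|=\frac{2|\tau_0-\tau_1|}{(1+\tau_0)(1+\tau_1)}\ge\frac{\ell_u}2.$$
By (3.4), the function $v'\cdot z_u(t)$ is nonincreasing on $[0,1]$, and
$$\ell_u\le4\,v'\cdot\bigl(z_u(t_0)-z_u(t_1)\bigr)\le4\,v'\cdot\bigl(z_u(0)-z_u(1)\bigr).$$
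The last expression is nonnegative also when $I_u$ is empty, and $v'\cdot(s_Z-s_Y)\ge0$ on $Q'$. Summing, we obtain
$$\varepsilon\sum_u\ell_u\le4\,\langle v',\Psi(Z)-\Psi(Y)\rangle\lesssim\|\Psi(Z)-\Psi(Y)\|.$$
Corollary 3.6 now gives (4.2).

By Lemma 4.1, $\Psi$ is a bi-Lipschitz homeomorphism onto $\mathcal P'$, with a constant depending only on the model. Taking the pair as its own model proves (1). For (2), fix one model of each of the finitely many types of pairs of $n$ vectors. Compose $\Psi$ with a radial bi-Lipschitz homeomorphism from $\mathcal P'$ onto the unit ball. $\square$

Put $m=\dim P-\dim Q$. By (2), for $0<\delta<1$ the number of translates needed to approximate every translate within Hausdorff distance $\delta$ lies between $C(n)^{-1}\delta^{-m}$ and $C(n)\delta^{-m}$, whatever the exponents are.

### 4.3 The Barycenter Map

Now let the pair be its own model. The choice $\varepsilon=0$ and $\nu=dq$ gives the *barycenter map*
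$$\Phi(Z)=\mathcal B\int_Qs_Z(q)\,dq.$$
It involves no auxiliary choices.

**Theorem 4.3.** *The barycenter map is a Lipschitz homeomorphism from $\Delta_{\mathcal B,\mathcal A}$ onto the fiber polytope $\mathcal P$. With $\alpha=\alpha(\mathcal A)$ as in (2.6), there is a constant $C$, depending on the pair, such that*
$$d_H(Z,Y)\le C\,\|\Phi(Z)-\Phi(Y)\|^{\alpha}\qquad\text{for all }Z,Y\in\Delta_{\mathcal B,\mathcal A}.\tag{4.3}$$
*When $\mathcal B$ is the standard basis, no such inequality holds with an exponent larger than $\alpha$.*

*Proof.* By Lemma 4.1, the first statement follows from (4.3).

Let $\zeta$ be a vertex of $\Pi_\lambda$ with zero set $T$. The $a_i$ with $i\in T$ span $\mathbb R^{d+1}$. Let $Q_T$ be the set of points $q=\mathcal Ap$, where $p\in\triangle$ has support $T$ and $p_i\ge1/(2n)$ for $i\in T$. This set has positive measure and lies in the relative interior of $Q$. We claim that
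$$s_\lambda(q)\gtrsim e^{-\zeta}\qquad\text{for }q\in Q_T.\tag{4.4}$$

For each $i\notin T$, fix $y^i\in K$ supported in $T\cup\{i\}$ with $y^i_i=1$. For a small constant $\delta>0$, the point $z=p+\delta\sum_{i\notin T}e^{-\zeta_i}y^i$ lies in $F_q$ and equals $e^{-\zeta-b}$ with $\|b\|\lesssim1$. The vector $\eta=\log s_\lambda(q)-\log z$ lies in $b+W$ and has the same signs as $s_\lambda(q)-z\in K$. If $\eta_i\ne0$, then some circuit $u$ with $u_i\ne0$ conforms to $\eta$. Hence $\kappa|\eta_i|\le u\cdot\eta=u\cdot b\lesssim1$, which proves (4.4).

Let $u$ be a circuit. In Lemma 2.8 we may express $u$ using linearly independent circuits, and then only finitely many coefficients can occur. So there are a vertex $\zeta$ and a circuit $k$ supported in $\{\zeta\le r_\lambda(u)/\alpha\}$ with $|u\cdot v|\lesssim|k\cdot v|$. Lemma 3.5 and (4.4) give
$$\int_Q\|\partial_vs_\lambda(q)\|\,dq\gtrsim e^{-r_\lambda(u)/\alpha}|u\cdot v|.$$
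By (3.4), $\|\partial_vs_\lambda\|\le-2v'\cdot\partial_vs_\lambda$. Integrating along $\lambda_t$, we find for each $u$ with $I_u\ne\emptyset$ that
$$\|\Phi(Z_\lambda)-\Phi(Z_{\lambda+v})\|\gtrsim\int_{I_u}e^{-u\cdot\lambda_t/\alpha}|u\cdot v|\,dt=\alpha\,\bigl|\tau_0^{1/\alpha}-\tau_1^{1/\alpha}\bigr|\ge\alpha\,\ell_u^{1/\alpha}.$$
Corollary 3.6 and continuity now give (4.3).

For optimality, let $U=\mathbb R^n$. Choose a circuit $u$ with $\max_iu_i=\alpha$, and let $v$ be the indicator vector of $\operatorname{supp}u^+$. No circuit $c\ne\pm u$ is supported in $\underline u$. So there is a $w\ge0$ that vanishes on $\underline u$ and has $c\cdot w\ne0$ for all these $c$. Given a positive integer $R$, consider the path
$$\mu_t=Mw+tv,\qquad\alpha R\le t\le\alpha R+\log(2n),$$
where $M>0$ is so large that $|c\cdot\mu_t|\ge R$ for all $c\ne\pm u$. Since $u\cdot\mu_t=t\ge\alpha R$, we have
$$\sum_{i\in\underline c}\xi_i\ge R\qquad\text{for all }\xi\in\Pi_{\mu_t}\text{ and all }c\in\mathcal C.\tag{4.5}$$

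Let $Z$ and $Y$ be the translates at the start and end of the path. Scaling $e^{-\mu_{\alpha R}}$ into $\triangle$ gives a point of $Z$ whose coordinates in $\operatorname{supp}u^+$ are all at least $e^{-\alpha R}/n$. By (3.1), every point of $Y$ has one of these coordinates at most $e^{-\alpha R}/(2n)$. Hence
$$d_H(Z,Y)\ge e^{-\alpha R}/(2n).\tag{4.6}$$

Fix $t$. Partition the relative interior of $Q$ into at most $(R+1)^n$ pieces, according to the integers $k_i=\min(R,\lfloor-\log s_{\mu_t}(q)_i\rfloor)$. The pyramid with apex $0$ over a piece lies in the zonotope $\sum_i[0,e^{-k_i}]a_i$. The volume of this zonotope is $\sum_I|\det\mathcal A_I|\exp(-\sum_{i\in I}k_i)$, summed over the bases $I$. So the measure of the piece is $\lesssim\exp(-\sum_{i\in I}k_i)$ for some basis $I$.

By Lemma 3.5, on this piece $\|\partial_vs_{\mu_t}\|\lesssim\exp(-\max_{i\in\underline c}k_i)$ for some circuit $c$. Choose $j\in\underline c\setminus I$. Then $I\cup\{j\}$ contains the support of a circuit, so $k_j+\sum_{i\in I}k_i\ge R-n$ by (4.5). Each piece therefore contributes $\lesssim e^{-R}$ to $\int_Q\|\partial_vs_{\mu_t}\|\,dq$. Integrating over $t$ gives
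$$\|\Phi(Z)-\Phi(Y)\|\lesssim(R+1)^ne^{-R}.$$
As $R\to\infty$, this and (4.6) rule out every exponent larger than $\alpha$. $\square$

**Example 4.4.** Let $\mathcal A$ consist of $(1,0)$, $(1,1)$, and $(1,\sqrt2)$. Its circuits are $\pm(1-1/\sqrt2,\,-1,\,1/\sqrt2)$. The secondary polytope is a segment, and the optimal exponent in (4.3) is $1/\sqrt2$.

More generally, if the points of $\mathcal A$ are distinct, then every circuit has at least three nonzero entries, so $\alpha<1$. Thus the barycenter map on $\Delta_{\mathcal A}$ is not bi-Lipschitz, which is why Theorem 4.2 uses the Radon points. $\square$

## 5. HAUSDORFF LIMITS AND THE QUOTIENT FAN

We now drop projectivity. Let $\Sigma$ be any complete fan in a real vector space $N$, let $L\subset N$ be any subspace, and let $p\colon N\to N/L$ be the projection. We write $\sigma^\circ$ and $\langle\sigma\rangle$ for the relative interior and the span of a cone $\sigma$.

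### 5.1 The Quotient Fan

For $w\in N/L$, define
$$\Sigma(w)=\{\sigma\in\Sigma\mid w\in p(\sigma^\circ)\}\qquad\text{and}\qquad\rho(w)=\bigcap_{\sigma\in\Sigma(w)}p(\sigma).$$
The relative interiors of these cones $p(\sigma)$ share the point $w$, so
$$\rho(w)^\circ=\bigcap_{\sigma\in\Sigma(w)}p(\sigma^\circ)\qquad\text{and}\qquad\langle\rho(w)\rangle=\bigcap_{\sigma\in\Sigma(w)}p\langle\sigma\rangle.\tag{5.1}$$
If $\tau\in\Sigma$ and $w\in p(\tau)$, then some face of $\tau$ lies in $\Sigma(w)$, and so $\rho(w)\subset p(\tau)$.

The following construction is from [KSZ]. We include a proof to show that rationality is not needed.

**Lemma 5.1.** *The cones $\rho(w)$ form a complete fan $\Sigma/L$. On the relative interior of each of its cones $\rho$, the set $\Sigma(w)$ has a constant value $\Sigma(\rho)$.*

*Proof.* Fix $\rho=\rho(w_0)$. Let $D$ be the union of the cones $\sigma\in\Sigma$ with $w_0\in p(\sigma)$. For such a cone, put $\sigma_w=\sigma\cap p^{-1}(w)$.

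Let $m$ be a linear function on $N$ that is nonnegative on $\sigma\cap L$. By linear programming duality, there is an $m_0\in L^\perp$ such that $m-m_0$ lies in $\sigma^\vee$ and vanishes somewhere on $\sigma_{w_0}$. The projection of the face exposed by $m-m_0$ contains $\rho$. So the minimum of $m$ on $\sigma_w$ is $m_0(w)$ for all $w\in\rho$. Comparing support functions gives
$$\sigma_{w_1+w_2}=\sigma_{w_1}+\sigma_{w_2}\qquad\text{for }w_1,w_2\in\rho.$$
For any $\tau\in\Sigma$, the cone $\tau\cap\sigma$ is a face of $\sigma$. Hence
$$w_1,w_2\in\rho\ \text{ and }\ w_1+w_2\in p(\tau\cap D)\quad\Longrightarrow\quad w_1,w_2\in p(\tau).\tag{5.2}$$

Let $w\in\rho^\circ$, so that $w-\varepsilon w_0\in\rho$ for small $\varepsilon>0$. By (5.2), every cone of $\Sigma$ that meets $D\cap p^{-1}(w)$ lies in $D$. As $\Sigma$ is complete, $D\cap p^{-1}(w)$ is open in $p^{-1}(w)$. It is also closed and nonempty, so it is the whole fiber. Taking closures, $p^{-1}(\rho)\subset D$.

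Now (5.2) says that $p(\tau)\cap\rho$ is a face of $\rho$ for every $\tau\in\Sigma$. So every $\rho(w)\cap\rho$ is a face of $\rho$. For $w\in\rho$, the cone $\rho(w)\subset\rho$ is the face with $w$ in its relative interior. Thus we have a fan. For $w\in\rho^\circ$, (5.1) gives $\Sigma(w_0)\subset\Sigma(w)$, and equality follows by symmetry. $\square$

### 5.2 Limits of Orbit Closures

We recall the compact metrizable space $X_\Sigma$ from [P, PS]. It has one orbit $N/\langle\sigma\rangle$ for each $\sigma\in\Sigma$. Write $[v]_\sigma$ for the class of $v\in N$ in this orbit, and $[v]$ for its class in the dense orbit. Then $[v_k]\to[v]_\sigma$ if and only if $m(v_k-v)$ tends to $0$ for all $m\in\sigma^\perp$ and to $\infty$ for all $m\in\sigma^\vee\setminus\sigma^\perp$.

Fix any $f\in\sigma^\circ$. Projecting to $\langle\sigma\rangle$ and using the facet inequalities of $\sigma$, we see that this condition is equivalent to
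$$v_k\in v+o(1)+t_kf+\sigma\qquad\text{for some }t_k\to\infty.\tag{5.3}$$

For $w\in N/L$, let $Y_w$ be the closure of the $L$-orbit $\{[v]\mid p(v)=w\}$. Let $\Delta_{\Sigma,L}$ be the closure of the family of all $Y_w$ in the space of closed subsets of $X_\Sigma$. Its topology does not depend on the choice of a metric on $X_\Sigma$.

**Theorem 5.2.** *For every complete fan $\Sigma$ in $N$ and every subspace $L\subset N$, the map*
$$[w]_\rho\longmapsto Y(\rho,w)=\{[v]_\sigma\mid\sigma\in\Sigma(\rho),\ p(v)=w\}$$
*is an $N/L$-equivariant homeomorphism from $X_{\Sigma/L}$ onto $\Delta_{\Sigma,L}$.*

*Proof.* The set $Y(\rho,w)$ records exactly $\Sigma(\rho)$ and the classes of $w$ modulo $p\langle\sigma\rangle$ for $\sigma\in\Sigma(\rho)$. By (5.1), the map is well defined and injective. It is clearly equivariant.

Suppose that $[w_k]\to[w]_\rho$. We show that $Y_{w_k}\to Y(\rho,w)$. Fix $f\in\rho^\circ$, so that $w_k\in w+o(1)+t_kf+\rho$ with $t_k\to\infty$.

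Let $\sigma\in\Sigma(\rho)$ and $p(v)=w$. We may lift $f$ to $\sigma^\circ$, and each point of $\rho$ to $\sigma$. This gives lifts $v_k$ of $w_k$ with $[v_k]\to[v]_\sigma$, by (5.3).

Conversely, suppose that $p(v_k)=w_k$ and $[v_k]\to[v]_\sigma$ along a subsequence. By (5.3), $w_k$ stays at bounded distance from $p(\sigma)$, which is a union of cones of $\Sigma/L$. Passing to a further subsequence, it stays at bounded distance from one such cone $\rho_1\subset p(\sigma)$. Choose a linear function $m$ that is nonnegative on $\rho$ and nonpositive on $\rho_1$, with $\rho\cap m^\perp=\rho\cap\rho_1$. Then $m(w_k)$ is bounded above, so $m(f)=0$. Hence $\rho\subset\rho_1\subset p(\sigma)$.

Now let $m\in p(\sigma)^\vee\subset\rho^\vee$. If $m\notin p(\sigma)^\perp$, then $m(w_k)\to\infty$, so $m(f)>0$. This shows that $f\in p(\sigma^\circ)$, that is, $\sigma\in\Sigma(\rho)$. If $m\in p(\sigma)^\perp$, then $m(w_k)$ tends to both $m(p(v))$ and $m(w)$. So $p(v)-w\in p\langle\sigma\rangle$, and $[v]_\sigma\in Y(\rho,w)$.

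This proves that $Y_{w_k}\to Y(\rho,w)$. Constant sequences show that $[w]$ maps to $Y_w$. The map thus preserves the limits of all sequences from the dense orbit, and a diagonal argument shows that it is continuous. Since $X_{\Sigma/L}$ is compact, the map is a homeomorphism onto the closure of the family of all $Y_w$. $\square$

When $\Sigma$ is the normal fan of $\triangle$ and $L=W$, the fan $\Sigma/L$ is the secondary fan. This recovers the equivariant homeomorphism of [P, PS].

## 6. SUMMARY AND FUTURE WORK

### 6.1 Summary

Every fiber polytope is a space of Hausdorff limits of irrational toric varieties, and each of its points is the barycenter of exactly one limit (Theorem 4.3). Adding one term for each circuit makes the identification bi-Lipschitz, and the space of limits is a bi-Lipschitz ball uniformly in the exponents (Theorem 4.2). Its equivariant description holds without rationality or projectivity (Theorem 5.2).

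### 6.2 Future Work

The constant $C(n)$ in Theorem 4.2 comes from choosing a model of each type, and we have not estimated its growth. The exponent $\alpha(\mathcal A)$ in Theorem 4.3 is valid for every fiber polytope, but we proved it optimal only for secondary polytopes. The optimal exponent for a general pair $(\mathcal B,\mathcal A)$ remains open.
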